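# Hodge and twistor structures on the homotopy types of arbitrary complex varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pridham constructed real Hodge structures on the relative Malcev homotopy types of proper complex varieties. He later constructed mixed Hodge and twistor structures for open varieties when the monodromy at infinity is unitary. We construct mixed twistor structures, and hence weight decompositions, for all complex varieties, with no condition at infinity. For a normal variety this covers the whole schematic homotopy type. We construct real Hodge structures whenever the eigenvalues of the monodromy at infinity have modulus one, with arbitrary Jordan blocks. We also show that the condition we impose at non-normal points cannot be weakened.

## 1. Introduction

### 1.1 Definitions

A *variety* is a reduced separated scheme of finite type over $\mathbb C$. Let $(X,x)$ be a connected pointed variety, $\Pi(X)$ its fundamental groupoid, and $k\subset\mathbb R$ a field.

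A Tannakian category of semisimple $k$-local systems on $X$ has a Tannaka groupoid $R(y,y')$, $y,y'\in X$. Put $R=R(x,x)$, and let $\mathbb O$ be the local system of algebras with stalks $O(R(x,y))$. The *Malcev homotopy type* $X^R$ is given by the $R$-equivariant cosimplicial algebra $C^\bullet(X,\mathbb O)$ of singular cochains, with its augmentation to $O(R)$ [P2, P3]. Cochains are always formed on each $R$-isotypic component separately. Taking all semisimple local systems gives Toën's schematic homotopy type.

**Definition 1.1.** Let $\Gamma$ be an affine group scheme or an abstract group, acting on $R$. An *action of $\Gamma$ on $X^R$* consists of:

- a cosimplicial commutative algebra $A$ in representations of $R\rtimes\Gamma$;
- an equivariant augmentation $A\to O(R)$;
- a chain of augmented $R$-equivariant quasi-isomorphisms between $A$ and $C^\bullet(X,\mathbb O)$.

If $\Gamma$ is the Tannaka group of mixed Hodge (resp. twistor) structures, this is a *mixed Hodge* (resp. *twistor*) *structure* on $X^R$. If $\Gamma=\mathbb G_m$ acts trivially on $R$, it is a *weight decomposition*.

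Let $S=\mathrm{Res}_{\mathbb C/\mathbb R}\mathbb G_m$. Thus $S(\mathbb C)=(\mathbb C^\times)^2$, with conjugation $(z_1,z_2)\mapsto(\bar z_2,\bar z_1)$. Let $\Lambda$ be the $\mathbb R$-algebra of holomorphic functions on $S(\mathbb C)$ that commute with conjugation.

**Definition 1.2.** Let $k=\mathbb R$. A map $X\to X^R(\Lambda)$ consists of a functor $\Pi(X)\to R(\Lambda)$, which twists $\mathbb O\otimes\Lambda$ to a local system $\mathbb O_h$, and a morphism $A\to C^\bullet(X,\mathbb O_h)$ in the $R$-equivariant homotopy category.

An action of the abstract group $\mathbb C^\times=S(\mathbb R)$ on $X^R$ is *holomorphic* if there is such a map whose value at each $z\in\mathbb C^\times$ is the canonical map $X\to X^R(\mathbb R)$ followed by $z$. It is a *real Hodge structure* if, in addition, its restriction to $\mathbb R^\times$ is a weight decomposition.

This is [P1, Def. 2.7], with a strict pointed action in place of an outer one.

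A local system is *normally semisimple* if it and its pull-back to the normalisation of $X$ are semisimple. It is *unimodular* if, for every smooth curve $C\to X$, the eigenvalues of its monodromy around the punctures of $C$ have modulus $1$. We use three real groups:

- $R^{n}$, given by the normally semisimple local systems;
- $R^{u}$, given by the semisimple unimodular ones;
- $R^{nu}$, given by those with both properties.

The group $R^n$ is the full reductive fundamental group when $X$ is normal, and $R^u$ is so when $X$ is proper.

### 1.2 Previous results

Simpson [S2] defined a circle action on the reductive fundamental group of a smooth projective variety. Katzarkov, Pantev and Toën [KPT] constructed a $\mathbb C^\times$-action on its complex schematic homotopy type. Pridham [P1, Thm 4.11] proved that $X^{R^n}$ has a real Hodge structure when $X$ is **proper**.

The strongest later result on homotopy types that I know is Pridham's memoir [P3]. It constructs real mixed twistor structures on $X^R$ for quasi-projective, possibly singular $X$. These are mixed Hodge structures when $R$ comes from variations of Hodge structure. It requires the monodromy around the boundary divisor to be **unitary**, which excludes all nontrivial Jordan blocks. More general monodromy is discussed there only as a possible extension (§12.5).

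Beyond unitary monodromy, the known results concern fundamental groups and deformation rings. Hain [Ha], D'Addezio–Esnault [DE] and Jacobsen [Ja] treat Malcev completions of $\pi_1$ of a smooth variety relative to variations of Hodge structure. Lefèvre [Le] puts mixed Hodge structures on deformation rings of local systems, and Bakker–Brunebarbe–Tsimerman [BBT] put mixed Hodge and twistor structures on them.

### 1.3 New results

In the following statements $(X,x)$ is **any** connected pointed complex variety.

**Theorem A.** $X^{R^n}$ carries a canonical real mixed twistor structure, trivial on $R^n$, and hence a canonical weight decomposition. In particular, this holds for the whole real schematic homotopy type of every normal variety.

**Theorem B.** $X^{R^u}$ and $X^{R^{nu}}$ carry canonical holomorphic actions of $\mathbb C^\times$. On $X^{R^{nu}}$ the action is a real Hodge structure. For smooth projective $X$, the action on the reductive group is Simpson's action $\theta\mapsto(z/\bar z)\theta$.

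For proper $X$, Theorem B gives the existence statement of [P1]. It also gives a holomorphic action on the whole schematic homotopy type.

**Theorem C (sharpness).** The weight actions on smooth varieties mapping to $X$ glue to an action $V\mapsto V^r$ of $\mathbb R^\times$ on the real local systems on $X$. If $V$ is semisimple and $|r|\neq1$, then $V^r\cong V$ if and only if $V$ is normally semisimple.

So $R^n$ is the largest reductive quotient on which this action is trivial, as a weight decomposition requires.

For the next statement, a *polarised variation* on $X$ is a $k$-local system with a flat bilinear form and Hodge structures on its stalks. We require its pull-back to every smooth variety to be a polarised variation of Hodge structure with quasi-unipotent monodromy at infinity.

**Theorem D.** Let $k\subset\mathbb R$, for example $k=\mathbb Q$, and let $R$ be the Zariski closure of the monodromy of a polarised variation on $X$. Then $R$ is reductive and $X^R$ carries a canonical mixed Hodge structure over $k$.

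"Canonical" means unique up to canonical isomorphism in the equivariant homotopy category. The structures are natural for pointed morphisms whose pull-back preserves the chosen categories of local systems. For smooth quasi-projective $X$, Theorems A and D induce Mochizuki's and Saito's structures on cohomology (Proposition 6.2).

**Corollary E.** In Theorems A and D, the homotopy groups $\varpi_n(X^R,x)$, $n\ge2$, are pro-mixed twistor structures and pro-mixed Hodge structures respectively. If $X$ is smooth and quasi-projective, their weights are $\le -n$.

Suppose that $\pi_1(X,x)$ is good relative to $R$, and that each $\pi_n(X,x)\otimes k$ with $n\ge2$ is finite-dimensional and an iterated extension of $R$-representations. Then these structures live on $\pi_n(X,x)\otimes k$.

Theorems A–C are the main new results. For smooth $X$, Theorem D is close to the work of Hain and Lefèvre. I do not obtain the circle action without unimodularity. I do not treat the simplicial varieties or non-algebraic Kähler manifolds allowed in [P1], and I do not compare the higher homotopy structures with those of [P1, P3] where both exist.

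**Method.** We first construct the actions on fundamental groupoids of smooth varieties, which needs Hodge theory only for $H^0$ and $H^1$. On an Artin neighbourhood this groupoid computes all cohomology. A functorial acyclic algebra then lets us descend along a hypercover. This use of Artin neighbourhoods follows an idea of Beilinson [Be].

## 2. Input from Hodge theory

From now on *smooth* means smooth and quasi-projective. The letter $U$ denotes a smooth variety, and $a:U\to\mathrm{pt}$ is its structure map.

A mixed twistor structure [S3] is a vector bundle $E$ on $\mathbb P^1$ with a finite filtration $W$ by subbundles, such that $\mathrm{gr}^W_nE$ is a sum of copies of $\mathcal O(n)$. A variation on $U$ is a $C^\infty$ family of these with flat connections $\nabla_\lambda$ on the fibres $E_\lambda$, $\lambda\in\mathbb C^\times$. The connections preserve $W$, depend holomorphically on $\lambda$, and extend as $\lambda$-connections at $0$ and, symmetrically, at $\infty$. The underlying local system is that of $\nabla_1$. A harmonic bundle gives a variation of weight $0$ with
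$$\nabla_\lambda=\partial+\bar\partial+\lambda^{-1}\theta+\lambda\theta^\dagger .$$

Let $\mathcal M(U)$ be either of the following categories:

- $\mathcal M^{\rm Hdg}(U)$, the admissible graded-polarisable variations of $k$-mixed Hodge structure, quasi-unipotent at infinity;
- $\mathcal M^{\rm tw}_{\mathbb C}(U)$, the admissible graded-polarisable tame purely imaginary variations of mixed twistor structure.

We use the following theorems of Saito [Sai], Sabbah [Sab] and Mochizuki [Mo1], [Mo2, Chs. 9, 14]. See also [BBT, §4], which uses both theories in this way.

**(H1)** $\mathcal M(U)$ is a rigid abelian tensor category, stable under pull-back. Taking the underlying local system is a faithful exact tensor functor.

**(H2)** Every object has a finite weight filtration, and pure objects have semisimple local systems. In the twistor case, every semisimple local system underlies a pure object of weight $0$.

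**(H3)** There are abelian categories $\mathrm{MM}(U)$ of mixed modules, with faithful exact functors to perverse sheaves. Their bounded derived categories have adjoint functors $f^*,f_*$ lifting the topological adjunction, and $f_*$ does not lower weights. After a shift by $\dim U$, the modules whose perverse sheaf is a local system form $\mathcal M(U)$, compatibly with pull-back.

For a twistor variation $E$ and $|t|=1$, define its conjugate and its rotation by
$$(\bar E)_\lambda=\overline{E_{1/\bar\lambda}},\qquad (r_t^*E)_\lambda=E_{t\lambda},$$
with the corresponding filtrations and connections. Let $\mathcal M^u_{\mathbb C}\subset\mathcal M^{\rm tw}_{\mathbb C}$ consist of the objects with unimodular local system.

**Lemma 2.1.** Conjugation preserves $\mathcal M^{\rm tw}_{\mathbb C}$ and $\mathcal M^u_{\mathbb C}$. Rotations preserve $\mathcal M^u_{\mathbb C}$.

*Proof.* Consider first the graded pieces. Conjugation replaces a harmonic bundle by its complex conjugate, whose Higgs field is the transpose of $\theta$. This is again tame and purely imaginary. Rotation replaces $\theta$ by $t^{-1}\theta$ and keeps the metric. By Simpson's table of residues [S1], applied on curves, a tame purely imaginary harmonic bundle is unimodular exactly when the residues of $\theta$ are nilpotent. Rotation preserves this condition.

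The remaining conditions for admissibility [Mo2, §9.1] are imposed in the same way on two families: the $\lambda$-connections over $\mathbb P^1\setminus\{\infty\}$, and the conjugate family over $\mathbb P^1\setminus\{0\}$. Each must extend across the boundary with a KMS (parabolic) structure compatible with $W$, inducing the canonical extension on $\mathrm{gr}^W$. The nilpotent parts of its residues must have monodromy filtrations relative to $W$.

Conjugation exchanges the two families. Rotation reparametrises each family and multiplies its $\lambda$-connection by a constant. This changes a KMS exponent $(c,\alpha)$ to $(c,t^{\pm1}\alpha)$, as it does on the graded harmonic bundles, and it transports all the filtrations. Both operations preserve the circle $|\lambda|=1$ along which the families are glued. So the conditions are preserved. ∎

Let $\mathcal M^{\rm tw}$ and $\mathcal M^u$ be the categories of *real* objects, that is, objects $E$ with an involutive isomorphism $\bar E\cong E$. Their underlying local systems are real, and their complexifications are $\mathcal M^{\rm tw}_{\mathbb C}$ and $\mathcal M^u_{\mathbb C}$. Using $E\oplus\bar E$, every semisimple real local system is a summand of the local system of a real pure object of weight $0$.

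Now let $\mathcal M$ be any of these five theories, and let $T$ be the Tannaka group of $\mathcal M(\mathrm{pt})$.

**Lemma 2.2.** Let $U$ be connected and $M\in\mathcal M(U)$.

(a) The largest trivial local subsystem of $M$ underlies a constant subobject.

(b) There is an embedding $M\hookrightarrow M'$ in $\mathcal M(U)$ that induces zero on $H^1(U,-)$.

*Proof.* First take $\mathcal M^{\rm Hdg}$ or $\mathcal M^{\rm tw}_{\mathbb C}$. The complex $a_*M$ has no negative cohomology. Adjunction therefore gives $a^*H^0(a_*M)\to M$, which proves (a).

Represent $a_*M$ by a complex in $\mathcal M(\mathrm{pt})$, and let $Z$ be its object of $1$-cocycles. The map $Z[-1]\to a_*M$ is adjoint to the class of an extension
$$0\to M\to M'\to a^*Z\to0 .$$
By (H3), $M'\in\mathcal M(U)$, and the connecting map is the surjection $Z\to H^1(U,M)$. This proves (b).

If $M$ is unimodular, so is $M'$. If $M$ is real, the subobject in (a) is real by uniqueness, and in (b) we use $M\to M'\oplus\overline{M'}$. ∎

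## 3. Fundamental groupoids

Let $\mathcal L(U)$ be the category of subquotients of local systems underlying objects of $\mathcal M(U)$. Let $G_U(u,v)$, $u,v\in U$, be its Tannaka groupoid. Paths are Zariski dense in $G_U$, and $G_U$ is functorial in $U$.

In the Hodge case the next result is due to D'Addezio–Esnault and Jacobsen [DE, Ja]. We prove it for all five theories.

**Proposition 3.1.** Let $U$ be connected.

(a) $G_U(u,v)$ is the scheme of tensor isomorphisms $(M_u\to M_v)_{M\in\mathcal M(U)}$ that are the identity on constant objects. Hence $T$ acts on $G_U$ by $s\cdot g=s\,g\,s^{-1}$, naturally in $U$. The $T$-equivariant representations of $G_U$ are the ind-objects of $\mathcal M(U)$.

(b) $\mathcal L(U)$ is closed under extensions of local systems.

*Proof.* (a) Let $P$ be the Tannaka group of $\mathcal M(U)$ at $u$. The functors $a^*$ and $u^*$ give $P=K\rtimes T$, where $K$ is the subgroup acting trivially on constant objects. The group $G=G_U(u,u)$ is the Zariski closure of $\pi_1(U,u)$ in $P$, so $G\subset K$. It suffices to prove $G=K$. The case $u\ne v$ then follows by composing with a path.

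Let $P_1$ be an algebraic quotient of $P$, and let $G_1\subset K_1$ be the images of $G$ and $K$. By Lemma 2.2(a), $G_1$ and $K_1$ have the same invariants in every $P_1$-module. In particular,
$$O(P_1)^{G_1}=O(P_1)^{K_1}.\tag{1}$$

Simple $P_1$-modules are pure, so they are semisimple over $G_1$ by (H2). Hence the unipotent radical $N'$ of $G_1$ lies in the unipotent radical $N$ of $P_1$. Choose a Levi subgroup $L'$ of $G_1$ and a Levi subgroup $L$ of $P_1$. Then $P_1/N'\cong L\times(N/N')$ is affine. Its quotient $P_1/G_1$ by the free action of the reductive group $L'$ is affine too.

The quotient $P_1/K_1$ is affine because $K_1$ is normal. By (1), $P_1/G_1\to P_1/K_1$ is an isomorphism. Thus $G_1=K_1$ for every $P_1$, and $G=K$.

(b) Since $P=G\rtimes T$, the $G$-module $O(G)$ embeds in $O(P)$. Hence every $V\in\mathcal L(U)$ embeds in the local system of some $M\in\mathcal M(U)$. An extension of the unit $\mathbf 1$ by $V$ splits after push-out along $V\subset M\subset M'$, with $M'$ as in Lemma 2.2(b). It therefore embeds in $M'\oplus\mathbf 1$ and lies in $\mathcal L(U)$.

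An extension of $V'\in\mathcal L(U)$ by $V$ corresponds to an extension $F$ of $\mathbf 1$ by $\mathcal Hom(V',V)$, and it is a quotient of $V\oplus(F\otimes V')$. ∎

By (b) and (H2), $\mathcal L(U)$ consists of **all** real local systems for $\mathcal M^{\rm tw}$, and of all unimodular ones for $\mathcal M^u$.

An *elementary fibration* $f:U\to B$ is obtained from a smooth projective family of connected curves by removing a divisor that is finite étale and surjective over $B$. It is a topological fibre bundle whose fibres have the homotopy type of finite graphs.

Call a variety *Artin* if each connected component is a tower of elementary fibrations over a point. Artin varieties are affine. Every point of a smooth variety has an Artin open neighbourhood [SGA4, XI.3.3].

**Lemma 3.2.** If $f:U\to B$ is an elementary fibration and $V\in\mathcal L(U)$, then $R^if_*V\in\mathcal L(B)$.

*Proof.* For $\mathcal M^{\rm tw}$ there is nothing to prove. For $\mathcal M^{\rm Hdg}$, Proposition 3.1(b) reduces us to summands of pure variations, where (H3) applies.

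For $\mathcal M^u$ we use the usual proof of the monodromy theorem. By base change, assume that $B$ is a curve, and let $b$ be a puncture. Choose a smooth compactification $\bar f:\bar U\to\bar B$ with simple normal crossings boundary, and let $j:U\to\bar U$ be the inclusion. The cohomology of $V$ on a fibre near $b$, with its monodromy $\tau$, is the hypercohomology of the nearby cycles of $Rj_*V$ on $\bar f^{-1}(b)$.

At a point of that fibre, choose coordinates with $\bar f=y_1^{m}y_2^{m'}$, where $m\ge1$, $m'\geq 0$ and the boundary lies in $\{y_1y_2=0\}$. One full rotation of $y_1$ covers $m$ turns around $b$. So $\tau^m$ acts on the stalk through the local monodromy of $V$ around $y_1=0$, whose eigenvalues have modulus $1$.

There are finitely many boundary components. Hence a single polynomial in $\tau$, with roots of modulus $1$, kills all the cohomology sheaves of the nearby cycles. A power of it kills their hypercohomology. ∎

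**Proposition 3.3.** If $U$ is Artin and $I$ is an injective representation of $G_U$, then $H^i(U,I)=0$ for $i>0$.

*Proof.* Cohomology of $U$, and direct images along elementary fibrations, commute with filtered colimits of local systems.

First, $H^1(U,I)=0$. A class comes from a finite-dimensional $V\subset I$. The corresponding extension of $\mathbf 1$ by $V$ is a $G_U$-module by Proposition 3.1(b), so the map $V\to I$ extends to it.

Now assume $U$ connected and induct on its dimension. Let $f:U\to B$ be an elementary fibration with $B$ Artin. By Lemma 3.2, $f_*I$ and $R^1f_*I$ are $G_B$-modules. The module $f_*I$ is injective, because $f_*$ is right adjoint to the exact functor $f^*$.

For $N\in\mathcal L(B)$, the Leray spectral sequence gives an exact sequence
$$H^1(U,f^*N^\vee\otimes I)\to \mathrm{Hom}(N,R^1f_*I)\to H^2(B,N^\vee\otimes f_*I).$$
The coefficients at both ends are injective. The left term vanishes by the previous step, and the right term by induction. So $R^1f_*I=0$. Therefore $H^i(U,I)=H^i(B,f_*I)=0$ for $i>0$. ∎

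## 4. The action of $\mathbb C^\times$ on groupoids

The following is the twistor form of Deligne's splitting; compare [Ba, Cor. 4.5] and the splittings in [P3].

**Lemma 4.1.** Let $E$ be a mixed twistor structure and $\mu\in\mathbb P^1$. The filtration $W$ has a canonical splitting over $\mathbb P^1\setminus\{\mu\}$, depending algebraically on $\mu$. It is compatible with morphisms, tensor products, rotations and conjugation.

*Proof.* Put $E'=\sum_n(W_nE)(-n\mu)\subset E(*\mu)$. This bundle agrees with $E$ away from $\mu$. Its graded pieces are the trivial bundles $(\mathrm{gr}^W_nE)(-n\mu)$. Since $H^1(\mathbb P^1,\mathcal O)=0$, the bundles $E'$ and $W_nE'$ are trivial.

A local splitting of $W$ near $\mu$ shows that the fibre $E'_\mu$ is the direct sum of the images of the $(W_nE)(-n\mu)$. It also shows that this grading splits $W$, and that $(E\otimes F)'=E'\otimes F'$. Transport the grading to all fibres using global sections of $E'$. The construction involves no choices and works in families over $\mu$. ∎

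Taking $\mu=-1$ gives a real cocharacter $w:\mathbb G_m\to T$. The element $w(r)$ acts by $r^n$ on the degree $n$ part of $E_1$.

For $z=(z_1,z_2)\in S(\mathbb C)$, put $t=z_2/z_1$. We define isomorphisms
$$\Phi_z:E_\lambda\to E_{t\lambda}\qquad(\lambda\in\mathbb C^\times).$$
If $E$ is pure of weight $n$, the trivial bundles $E(-n\cdot\infty)$ and $E(-n\cdot0)$ give two isomorphisms $\alpha,\beta:E_\lambda\to E_{t\lambda}$, with $\beta=t^n\alpha$. Set
$$\Phi_z=z_2^n\alpha=z_1^n\beta.$$
In general, identify $E_\lambda$ and $E_{t\lambda}$ with their associated graded spaces by Lemma 4.1, using $\mu=-\lambda$ and $\mu=-t\lambda$ respectively. Then apply this formula in each weight.

By construction, $\Phi_z$ is natural, respects tensor products, is holomorphic in $z$, and commutes with rotations. It satisfies $\Phi_{z'}\Phi_z=\Phi_{z'z}$ and $\Phi_{(r,r)}=w(r)$ on $E_1$. Conjugation exchanges $0$ and $\infty$, hence $\alpha$ and $\beta$. It therefore carries $\Phi_{(z_1,z_2)}$ to $\Phi_{(\bar z_2,\bar z_1)}$.

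**Proposition 4.2.** For the theory $\mathcal M^u$, the abstract group $\mathbb C^\times$ acts on the real groupoid $G_U$, fixing its objects, and $r\in\mathbb R^\times$ acts as $w(r)^{-1}$. There is a functor $h_U:\Pi(U)\to G_U(\Lambda)$ with $h_U(\gamma)(z)=z\cdot\gamma$ for $z\in\mathbb C^\times$. Both are natural in $U$.

*Proof.* We describe points of $G_U(u,v)$ over $\mathbb C$-algebras by Proposition 3.1(a). If $z\in S(\mathbb R)$, then $|t|=1$, so $r_t^*$ preserves $\mathcal M^u_{\mathbb C}(U)$ by Lemma 2.1. Define $(z\cdot g)_E$ to be the composite
$$E_{u,1}\xrightarrow{\ \Phi_z\ }E_{u,t}\xrightarrow{\ g_{r_t^*E}\ }E_{v,t}\xrightarrow{\ \Phi_z^{-1}\ }E_{v,1}.$$
This is a tensor isomorphism and is the identity on constant objects. So it is a point of $G_U(u,v)$.

The formula respects composition in $G_U$ and pull-back in $U$. Multiplicativity of $\Phi$ and its compatibility with rotations give $z\cdot(z'\cdot g)=zz'\cdot g$. Compatibility with conjugation shows that the action is defined over $\mathbb R$. For $r\in\mathbb R^\times$ the formula reads $r\cdot g=w(r)^{-1}g\,w(r)$.

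For a path $\gamma$ and **any** $z\in S(\mathbb C)$, define $h_U(\gamma)(z)_E$ by the same composite, with parallel transport of $\nabla_t$ along $\gamma$ as the middle arrow. This is a tensor isomorphism, trivial on constant objects, holomorphic in $z$ and compatible with conjugation. It is therefore a $\Lambda$-point of $G_U(u,v)$, with the required values. ∎

On a harmonic bundle of weight $0$, $\Phi_z$ is the identity. So $z$ replaces $\nabla_1$ by $\nabla_{\bar z/z}$, that is, it replaces $\theta$ by $(z/\bar z)\theta$.

## 5. Descent

We use the h-topology on varieties, which is generated by finite Zariski covers and proper surjections. Hypercovers have terms of finite type. We need two standard facts.

**(D1)** For a hypercover $U_\bullet\to X$, the map $|U_\bullet|\to X$ is a weak equivalence. This follows from cohomological descent [De, 5.3.5] and descent of covering spaces; compare [P1, Prop. 4.2].

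**(D2)** Pointed hypercovers form a cofiltered category up to pointed simplicial homotopy [AM, §8]. Those with Artin terms are cofinal. The second assertion follows from the usual inductive construction [De, 6.2], because resolution of singularities and Artin's theorem give every variety an Artin h-cover.

**Lemma 5.1.** $\Pi(X)$ is generated by the images of the $\Pi(U)$, for smooth $U\to X$. Any family of functors from the $\Pi(U)$ to a fixed groupoid, natural in $U\to X$, comes from a unique functor on $\Pi(X)$.

*Proof.* Take a smooth hypercover. The fundamental groupoid of $|U_\bullet|$ on the points of $U_0$ is generated by $\Pi(U_0)$ and one edge for each point of $U_1$. The relations come from paths in $U_1$ and points of $U_2$.

The edges map to identities in $\Pi(X)$. The map $U_0\to X$ is surjective, and any two points of one of its fibres are joined by an edge. By (D1), $\Pi(X)$ is therefore the coequaliser of $\Pi(U_1)\rightrightarrows\Pi(U_0)$. This proves generation and constructs the functor.

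To check that it has the right restriction to any other $U\to X$, choose a smooth hypercover $U'_\bullet\to U$ with $U'_0$ mapping to $U_0$ over $X$. Then use that $\Pi(U'_0)$ generates $\Pi(U)$. ∎

Fix a theory $\mathcal M$ and a group $\Gamma$ acting on the $G_U$, naturally in $U$ and fixing objects. Let $R$ be as in §1.1, and assume that its representations pull back into $\mathcal L(U)$ for every smooth $U\to X$. We then have morphisms of groupoids $G_U\to R$.

Call an action of $\Gamma$ on the groupoid $R$ *compatible* if all these morphisms are equivariant. By Lemma 5.1 their images generate a dense subgroupoid, so there is at most one compatible action.

**Theorem 5.2.** A compatible action of $\Gamma$ on $R$ extends canonically and naturally to an action on $X^R$.

*Proof.* By a *module on $U$* we mean a $\Gamma$-equivariant representation $V$ of $G_U$, possibly infinite-dimensional. Since paths are dense, $H^0(U,V)$ is the space of $G_U$-invariants. It is therefore a representation of $\Gamma$.

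*Step 1: a functorial acyclic algebra.* For $b\in U$, let $\mathcal O_{U,b}$ be the algebra in modules on $U$ with stalk $O(G_U(b,u))$ at points $u$ in the component of $b$, and stalk $k$ elsewhere. Put
$$J(U)=\bigotimes_{f:U\to U',\ b\in U'}f^*\mathcal O_{U',b},$$
where $U'$ runs through a fixed set of representatives of the smooth varieties. The tensor product is the coproduct of commutative algebras, so it is a filtered colimit of finite tensor products.

For $g:U''\to U$, send the factor $(f,b)$ identically to the factor $(fg,b)$. This defines algebra maps $g^*J(U)\to J(U'')$, strictly compatible with composition. The algebra $J(U)$ has two properties.

1. For any module $V$, the $G_U$-module $V\otimes J(U)$ is injective. Indeed, on each component of $U$ it has the regular representation as a tensor factor.
2. The map from $k$ to the cosimplicial algebra $q\mapsto J(U)^{\otimes(q+1)}$ is a quasi-isomorphism on every stalk. Indeed, the stalks of $J(U)$ are nonzero $k$-algebras.

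*Step 2: the model.* The pull-back of $\mathbb O$ to any smooth $U\to X$ is a module, by compatibility. For a simplicial Artin variety $U_\bullet$ over $X$, put
$$I^{pq}=\mathbb O|_{U_p}\otimes J(U_p)^{\otimes(q+1)},\qquad A(U_\bullet)=\operatorname{diag}H^0(U_p,I^{pq}).$$
This is a cosimplicial algebra in representations of $R\rtimes\Gamma$. There are natural $R$-equivariant algebra maps
$$A(U_\bullet)\to\operatorname{diag}C^\bullet(U_p,I^{pq})\leftarrow\operatorname{diag}C^\bullet(U_p,\mathbb O)\leftarrow C^\bullet(X,\mathbb O).\tag{2}$$
By the Eilenberg–Zilber theorem, we may test for quasi-isomorphisms on total complexes. The first map is a quasi-isomorphism by property 1 and Proposition 3.3. The second is one by property 2. If $U_\bullet$ is a hypercover, the third is one by (D1).

*Step 3: the augmentation.* Let $U_\bullet$ be a pointed Artin hypercover, and put $Q=A(\{x\})$. The base point gives an equivariant map $A(U_\bullet)\to Q$. The unit $O(R)\to Q$ is an equivariant quasi-isomorphism by property 2. Form the homotopy fibre product
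$$A=A(U_\bullet)\times_Q\bigl(Q\otimes C^\bullet(\Delta^1,k)\bigr)\times_QO(R).$$
It has an equivariant augmentation to $O(R)$ and an equivariant quasi-isomorphism to $A(U_\bullet)$. The same operation on the other terms of (2) gives the required augmented comparison.

*Step 4: independence of choices.* A map of pointed Artin hypercovers induces an equivariant map of models compatible with (2), hence a quasi-isomorphism.

Steps 2 and 3 also apply to the simplicial Artin variety $U_\bullet\times\Delta^1$, with $\Delta^1$ in place of the base point. Its projection to $U_\bullet$ induces a quasi-isomorphism, and the two end inclusions induce left inverses of it. So pointed homotopic maps agree in the equivariant homotopy category. By (D2), the model is canonical.

Finally, let $\varphi:X\to Y$ be a pointed morphism inducing $R_X\to R_Y$. This map of groupoids is equivariant by Lemma 5.1. Choose an Artin hypercover of $X$ refining the pull-back of one of $Y$. Functoriality of $J$ gives an equivariant map of models. The preceding argument shows that it is independent of choices and compatible with composition. ∎

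The underlying algebra $A$ does not depend on $\Gamma$; only the action does.

## 6. Proofs of the main results

**Lemma 6.1.** A local system $V$ on $X$ is semisimple on the normalisation of $X$ if and only if $f^*V$ is semisimple for every $f:U\to X$ with $U$ smooth.

*Proof.* Let $\tilde X$ be a quasi-projective resolution of the normalisation. On each component, the map to the normalisation is surjective on $\pi_1$. This proves "if".

Conversely, $V$ is semisimple on $\tilde X$. By (H1) and (H2), it is then semisimple on every smooth variety over $\tilde X$. Given a connected $U\to X$, choose a connected smooth $U'\to U\times_X\tilde X$ dominating $U$. The image of $\pi_1(U')$ has finite index in $\pi_1(U)$. In characteristic zero, semisimplicity on a subgroup of finite index implies semisimplicity. ∎

### Proof of Theorem A

Use $\mathcal M^{\rm tw}$ and $\Gamma=T$. Let $V$ be normally semisimple and $f:U\to X$ a morphism from a smooth variety. By Lemma 6.1, $f^*V$ is a summand of the local system of a pure object of weight $0$. The group $T$ acts trivially on the stalks of such an object. So $g$ and $s\cdot g$ act in the same way on $f^*V$, for all $g\in G_U$ and $s\in T$.

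Thus the trivial action on $R^n$ is compatible, and Theorem 5.2 applies. Restriction along $w$ gives the weight decomposition. ∎

### Proof of Theorem B

Use $\mathcal M^u$ and $\Gamma=\mathbb C^\times$, acting as in Proposition 4.2. Let $G_X$ be the Tannaka groupoid of all unimodular real local systems on $X$. By Lemma 5.1, the $h_U$ glue to a functor $h:\Pi(X)\to G_X(\Lambda)$.

For unimodular $V$ and $z\in\mathbb C^\times$, let $V^z$ have the same stalks as $V$ and parallel transport $h(-)(z)$. Its pull-back to any smooth $U$ is the twist of $V|_U$ by the automorphism $z$ of $G_U$. Hence $V^z$ is unimodular, and $(V^z)^{z'}=V^{zz'}$ by Lemma 5.1.

So $\mathbb C^\times$ acts on the unimodular local systems by tensor automorphisms preserving stalks. This is an action on $G_X$, and the maps $G_U\to G_X$ are equivariant, as one checks on paths. Equivalences preserve semisimplicity, both on $X$ and on each $U$. By Lemma 6.1, we obtain compatible actions on $R^u$ and $R^{nu}$. Theorem 5.2 gives the actions on the homotopy types.

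*Holomorphy.* For a module $V$ on $U$, let $V_h$ be the local system with stalks $V_u\otimes\Lambda$ and parallel transport $h_U$. A $G_U$-invariant section of $V$ is a flat section of $V_h$. Since $h_U$ is natural in $U$, we obtain algebra maps
$$A(U_\bullet)\to\operatorname{diag}C^\bullet(U_p,I^{pq}_h)\leftarrow C^\bullet(X,\mathbb O_h).\tag{3}$$
The right-hand map is a quasi-isomorphism, by property 2 of $J$ and (D1). So (3) defines a map $X\to X^R(\Lambda)$.

Evaluate at $z\in\mathbb C^\times$. Equivariance of a module means $(z\cdot g)(zv)=z(gv)$. So the action of $z^{-1}$ on stalks identifies the value of $V_h$ at $z$ with $V$. Under this identification, (3) becomes (2) precomposed with the action of $z^{-1}$ on $A(U_\bullet)$. On spectra, this is the canonical map followed by $z$.

*Weights.* The subgroup $\mathbb R^\times$ acts on each $G_U$ through $w^{-1}$. As in Theorem A, the trivial action of $\mathbb G_m$ on $R^{nu}$ is compatible with this. Theorem 5.2 with $\Gamma=\mathbb G_m$ gives an algebraic action on the same algebra $A$, extending that of $\mathbb R^\times$. So the action on $X^{R^{nu}}$ is a real Hodge structure.

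The agreement with Simpson's action was noted after Proposition 4.2. ∎

### Proof of Theorem C

Use $\mathcal M^{\rm tw}$, with $r\in\mathbb R^\times$ acting on $G_U$ as $w(r)^{-1}$. As in the preceding proof, Lemma 5.1 glues these actions to an action $V\mapsto V^r$ on all real local systems on $X$. If $V$ is normally semisimple, then $V^r=V$ by the proof of Theorem A.

Conversely, let $V$ be any local system, and write $V|_U$ as a subquotient of some $M\in\mathcal M^{\rm tw}(U)$. A path $\gamma$ in $U$ preserves $W$. Therefore, as $r\to0$, the operator $w(r)^{-1}\gamma\,w(r)$ tends to the action of $\gamma$ on $\mathrm{gr}^WM$, transported to $M$ by the splitting.

These operators lie in $G_U$, so they and their limit preserve every local subsystem of $M$. Hence $(V|_U)^r$ converges to a subquotient of $\mathrm{gr}^WM$, which is semisimple by (H2). By Lemma 5.1, $V^r$ converges to a local system $V^0$ on $X$ that is semisimple on every smooth $U\to X$.

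Now suppose that $V$ is semisimple and $V^r\cong V$. We may assume $|r|<1$. Then $V^0=\lim_n V^{r^n}$ lies in the closure of the conjugacy class of $V$. The conjugacy class of a semisimple representation is closed, so $V\cong V^0$. By Lemma 6.1, $V$ is normally semisimple. ∎

The condition is a real restriction, even for projective curves. Glue two elliptic curves at a point. Send one generator of the first fundamental group to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, one generator of the second to $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and the other two to the identity. This local system is irreducible but not normally semisimple.

### Proof of Theorem D

Use $\mathcal M^{\rm Hdg}$ and $\Gamma=T$. Let $V$ be the variation. The Hodge structures on its stalks give an action of $T$ on each $\mathrm{Isom}(V_y,V_{y'})$.

By Lemma 5.1, $R(y,y')$ is the closure of the union of the images of the composition maps
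$$\prod_i G_{U_i}(u_i,v_i)\to\mathrm{Isom}(V_y,V_{y'}),$$
taken over finite chains of smooth varieties over $X$ joining $y$ to $y'$. These maps are $T$-equivariant by Proposition 3.1(a). So $R(y,y')$ is $T$-stable, and the resulting action is compatible.

In particular, conjugation by the Weil operator $C$ preserves the real groupoid $R$. If $V'\subset V\otimes_k\mathbb R$ is a local subsystem, so is $CV'$. By positivity of the polarisation, the orthogonal of $CV'$ is a complement to $V'$. Hence $V$ is semisimple and $R$ is reductive. Now apply Theorem 5.2. ∎

### Cohomology and homotopy groups

**Proposition 6.2.** Let $X$ be smooth. In Theorems A and D, the structure induced on $H^*(A)\cong H^*(X,\mathbb O)$ is the one given by $a_*$ in (H3).

*Proof.* In the twistor case we may complexify. By Proposition 3.1(a), $\mathbb O$ and the $I^{pq}$ are ind-objects of the categories $\mathcal M$.

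Choose a Zariski hypercover $j_p:U_p\to X$ by disjoint unions of Artin open subsets. These subsets are affine, so $j_{p*}$ is exact on perverse sheaves and hence on mixed modules. After shifting by $\dim X$, the total complex of $j_{p*}I^{pq}$ is a resolution of $\mathbb O$ by ind-mixed modules. Indeed, exactness can be checked on perverse sheaves, where it follows from property 2 of $J$ and cohomological descent.

By Proposition 3.3, each term has cohomology on $X$ only in degree $0$, equal to $H^0(U_p,I^{pq})$. So (2) is the isomorphism given by an acyclic resolution. That isomorphism is built from connecting homomorphisms for $a_*$, which are morphisms of mixed structures. ∎

*Proof of Corollary E.* Apply the Thom–Sullivan functor to $A$, forming it in the category of representations of $R\rtimes T$. Dupont's contraction is natural in the simplex, so it is valid in that category. We obtain a quasi-isomorphic augmented commutative dg algebra $A'$ on which $R\rtimes T$ acts algebraically.

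The bar construction $\mathrm{Bar}(k,A',k)$ is then a dg Hopf algebra in representations of $T$. The indecomposables of its cohomology in degree $n-1$ are dual to $\varpi_n(X^R,x)$ [P3]. This gives the structures.

If $X$ is smooth, then $\mathbb O$ is pure of weight $0$. By Proposition 6.2 and (H3), $H^i(A')$ has weights $\ge i$, and $H^0(A')=k$. In degree $n-1$, the bar spectral sequence has terms $H^{i_1}\otimes\dots\otimes H^{i_s}$ with $s\ge1$ and $\sum_j(i_j-1)=n-1$. Their weights are at least $n-1+s\ge n$. Dualising gives the bound.

Under the last hypotheses of the corollary, the map $\pi_n(X,x)\otimes k\to\varpi_n(X^R,x)$ is an isomorphism for all $n\geq 2$ ([P2]; restated as [P1, Thm 1.18]). ∎
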